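\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Sobolev regularity for HJ equations]{Optimal Sobolev regularity for first order Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the full range of interior Sobolev estimates for first order Hamilton-Jacobi equations whose Hamiltonian has $p$-growth and whose right-hand side is nonnegative and bounded in $L^r$. For $s>1$, the functions $\partial_tu$ and $|Du|^p$ are controlled in $L^s$ if and only if $r>d/p$, $s\le r$ and $s<s^*$. The critical exponent $s^*$ depends only on $d$, $p$ and the ratio of the two growth constants. It is infinite when they coincide, which gives maximal regularity. We compute $s^*$ in dimension one and prove matching upper and lower bounds in higher dimension, up to a small loss when $p=d-1$. An application to mean field games is given.
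\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the integrability of the derivatives of viscosity solutions to
\be\label{HJ}
\partial_tu+\cH(t,x,Du)=f(t,x),\qquad (t,x)\in\R\times\R^d,
\ee
when all that is known of the Hamiltonian is a growth condition
\be\label{growth}
a|\xi|^p-\bar C\le \cH(t,x,\xi)\le b|\xi|^p+\bar C,\qquad p>1,\quad 0<a\le b .
\ee
Cardaliaguet, Porretta and Tonon \cite{CPT} proved that, if $u$ is bounded and $f\ge0$ is bounded in $L^r$ with $r>1+d/p$, then $\partial_tu$ and $|Du|^p$ are locally bounded in $L^{1+\vep}$ for some $\vep>0$. They left the size of $\vep$ as an open problem. Our purpose is to identify the optimal range for both $r$ and $\vep$.

\medskip
Here is the setting. Let $Q_\rho:=(-\rho,\rho)^{1+d}$ and $\La:=b/a$. We consider continuous maps $u,f:Q_2\to[0,\infty)$ such that, in the viscosity sense \cite{CIL},
\be\label{ineqs}
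\partial_tu+a|Du|^p\le f\qquad\text{and}\qquad \partial_tu+b|Du|^p\ge-\bar C\qquad\text{in }Q_2 .
\ee
Given $1\le r\le\infty$ and $1<s<\infty$, we call the pair $(r,s)$ \emph{admissible} if every such $u$ belongs to $W^{1,1}(Q_1)$ and satisfies
\be\label{estimate}
\|\partial_tu\|_{L^s(Q_1)}+\|Du\|_{L^{ps}(Q_1)}\le M,
\ee
where $M$ depends only on $d,p,a,b,r,s$ and on an upper bound for $\bar C+\|f\|_{L^r(Q_2)}+\|u\|_{L^1(Q_2)}$.

\begin{Theorem}\label{th:main}
There is an exponent $s^*=s^*(d,p,\La)\in(1,\infty]$ such that $(r,s)$ is admissible if and only if
$$
r>d/p,\qquad s\le r\qquad\text{and}\qquad s<s^* .
$$
\end{Theorem}

For $\La>1$, let $s_1(\La)$ be the unique root $s>1$ of
\be\label{root}
\frac{s}{s-1}\Big(1-\frac1{ps}\Big)^p=\La .
\ee
For instance $s_1(\La)=\frac12\big(1+\sqrt{\La/(\La-1)}\big)$ when $p=2$.

\begin{Theorem}\label{th:exp}
The critical exponent has the following properties.
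\begin{itemize}
\item[(i)] $s^*=\infty$ if $\La=1$.
\item[(ii)] If $\La>1$, then $s^*\le s_1(\La)$, with equality when $d=1$.
\item[(iii)] Let $\theta:=\max\{1,(d-1)/p\}$. With constants depending only on $d$ and $p$,
$$
s^*-1\asymp(\La-1)^{-1/2}\quad\text{if }1<\La\le2,\qquad s^*-1\asymp\La^{-\theta}\quad\text{if }\La\ge2,\ p\ne d-1 .
$$
If $\La\ge2$ and $p=d-1$, then $c_\vep\La^{-1-\vep}\le s^*-1\le C\La^{-1}$ for every $\vep>0$.
\item[(iv)] There is $C_p$, depending only on $p$, such that $s^*-1\le(C_p\La^{-1/p})^{d-1}$ whenever $d\ge2$ and $\La\ge C_p^{\,p}$.
\end{itemize}
\end{Theorem}

In particular the model equation $\partial_tu+|Du|^p=f\ge0$ has \emph{maximal regularity}: both terms on the left are as integrable as $f$. More generally:

\begin{Corollary}\label{cor:max}
Let $\cH$ be continuous on $\overline{Q_2}\times\R^d$, and assume that $|\xi|^{-p}\cH(t,x,\xi)$ converges uniformly to a positive function of $(t,x)$ as $|\xi|\to\infty$. Let $\max\{1,d/p\}<r<\infty$ and let $f\ge0$ be continuous. Then every viscosity solution $u\ge0$ of \eqref{HJ} in $Q_2$ satisfies \eqref{estimate} with $s=r$, where $M$ depends only on $\cH$, $r$ and a bound for $\|f\|_{L^r(Q_2)}+\|u\|_{L^1(Q_2)}$.
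\end{Corollary}

A few remarks on these statements may be useful. The signs of $u$ and $f$ are normalizations: lower bounds suffice. As in \cite{CPT}, the continuity of $f$ is only qualitative. We require no upper bound on $u$. This matters because, for $r<1+d/p$, the $L^r$ norm of $f$ does not control the supremum of the solutions.

Theorem \ref{th:main} lowers the threshold of \cite{CPT} by one unit, and Theorem \ref{th:exp} quantifies $\vep$. The examples of \cite{CPT} exclude, for $p=2$, only exponents $s>3/2$, whereas in fact $s^*\to1$ as $\La\to\infty$. By (iv), the one-dimensional formula cannot hold in all dimensions: for a fixed large $\La$, $s^*$ tends to $1$ exponentially fast as $d\to\infty$. Two points remain open. We do not know the exact value of $s^*$ when $d\ge2$ and $\La>1$, and for $p=d-1$ our bounds differ by a factor $\La^\vep$.

\medskip
Estimates for \eqref{HJ} that depend only on the growth of $\cH$ were first obtained in H\"older spaces, by Cardaliaguet \cite{Ca} and by Cannarsa and Cardaliaguet \cite{CC}. Unbounded right-hand sides were treated by Cardaliaguet and Silvestre \cite{CS}. De Giorgi type proofs are due to Chan and Vasseur \cite{CV} and to Stokols and Vasseur \cite{SV}, and Griffin-Pickering and M\'esz\'aros \cite{GPM} recently covered some non-coercive Hamiltonians. In Sobolev spaces, the closest result is that of \cite{CPT}, which to our knowledge has not been improved since. Maximal regularity is known for the \emph{viscous} equation: see Cirant and Goffi \cite{CiGo}, Cirant \cite{Ci}, and Kong and Zeng \cite{KZ}. These works rest on the Calder\'on-Zygmund theory of the heat operator, which has no counterpart here.

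\medskip
Let us describe the proofs. The threshold $1+d/p$ appears when one estimates the integral of $f$ along a pencil of paths issued from a given point, as in \cite{CG, CPT}. We use the same curved paths, but we let their starting point slide along a generalized characteristic. This additional average gains one unit in $r$. It leads to a pointwise inequality in which $f$ enters only through a maximal function (Proposition \ref{prop:key}).

Next, the inequalities \eqref{ineqs} are stable under infima. Inf-convolution therefore provides a Lipschitz truncation, in the spirit of Acerbi and Fusco \cite{AF}, which preserves both inequalities. It reduces the problem to bounded $f$. The estimates are then transferred through level sets, as in Gehring \cite{Ge} and Caffarelli and Peral \cite{CP}.

In dimension one the same truncation plays the role of the rising sun lemma. Equation \eqref{root} is indeed the one that gives the sharp exponent in the one-dimensional Gehring lemma, due to D'Apuzzo and Sbordone \cite{DS} and Korenovskii \cite{Ko}. In higher dimension we use, as in \cite{CPT}, that a moving characteristic forces the solution to oscillate in space. The upper bounds on $s^*$ come from two constructions. One is a staircase laminate, an idea of Faraco \cite{Fa}. The other combines Kahane's doubling measure \cite{Ka} with a tree of thin tubes, reminiscent of the dimension estimates for John domains of Koskela and Rohde \cite{KR}.

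\medskip
Section \ref{sec:prel} gathers basic facts and defines $s^*$. Section \ref{sec:key} contains the pointwise inequality, from which Theorem \ref{th:main} is derived in Section \ref{sec:proof}. Lower bounds on $s^*$ are proved in Section \ref{sec:lower} and the counterexamples are built in Section \ref{sec:ex}. Section \ref{sec:MFG} deals with mean field games.

\medskip
{\bf Notation:} We write $z=(t,x)$, $\nabla=(\partial_t,D)$ and $Q_\rho(z)=z+Q_\rho$. The ball of $\R^d$ with center $x$ and radius $\rho$ is $B(x,\rho)$, and $q$ is the conjugate exponent of $p$. The measure of a set $E$ is $|E|$ and $\fint_E$ is the mean over $E$. Integrals without a domain are over $\R^{1+d}$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

\section{Preliminaries}\label{sec:prel}

Set $H(\xi)=|\xi|^p/p$, $L(\nu)=|\nu|^q/q$ and $K=\La^{q-1}$, so that $L$ and $KL$ are the Legendre transforms of $H$ and $H/\La$. After multiplying $u$ by $(pb)^{1/(p-1)}$, the inequalities \eqref{ineqs} take the form
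\begin{align}
\partial_tu+\La^{-1}H(Du)&\le f,\label{sub}\\
\partial_tu+H(Du)&\ge-k,\label{super}
\end{align}
with $f\ge0$ continuous and $k\ge0$ constant. We denote by $\cS_\La(f,k)$ the set of locally Lipschitz functions which, in a given open set, satisfy \eqref{sub} a.e. and \eqref{super} in the viscosity sense. Those defined on $\R^{1+d}$ and constant outside a compact set form the class $\cS^c_\La(f,k)$. For $u\in\cS_\La(f,k)$ we have
\be\label{dt}
|\partial_tu|\le H(Du)+f+k\qquad\text{a.e.}
\ee
Two scalings will be used. The dilation $\rho^{-1}u(z_0+\rho z)$ preserves the inequalities, after the same change of variables in $f$. The map
\be\label{scale}
u\mapsto\la^{-1}u(\la^{1-p}t,x)
\ee
divides $Du$ by $\la$, and $f$ and $k$ by $\la^p$.

The first two lemmas are classical (compare \cite{CC, CPT}). We recall their proofs because the constants matter.

\begin{Lemma}\label{lem:path}
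Let $u$ be a continuous viscosity solution, or a locally Lipschitz a.e. solution, of \eqref{sub}. For any curve $\gamma\in W^{1,q}(t',t)$ whose closed graph lies in the domain,
\be\label{path}
u(t,\gamma(t))\le u(t',\gamma(t'))+\int_{t'}^t\big(KL(\dot\gamma(\tau))+f(\tau,\gamma(\tau))\big)\,d\tau .
\ee
If $u$ is locally Lipschitz, the viscosity sense, the a.e. sense and the validity of \eqref{path} on segments are equivalent.
\end{Lemma}

\begin{proof}
A continuous viscosity solution of \eqref{sub} also solves it in the sense of distributions \cite[Lemma 2.3]{CPT}. In both cases, by convexity, the mollifications of $u$ are classical subsolutions with mollified right-hand side. They satisfy \eqref{path} by Young's inequality. In the limit we get \eqref{path} and the viscosity inequality. Conversely, at a point of differentiability, \eqref{path} on segments gives $\partial_tu+\nu\cdot Du\le KL(\nu)+f$ for all $\nu$, which is \eqref{sub}.
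\end{proof}

\begin{Lemma}\label{lem:char}
Let $u\in\cS^c_\La(f,k)$. For each $(t,x)$ there is a curve $\gamma\in W^{1,q}_{loc}((-\infty,t])$ with $\gamma(t)=x$ and
\be\label{char}
u(t,x)\ge u(t',\gamma(t'))+\int_{t'}^tL(\dot\gamma)-k(t-t')\qquad\forall\,t'\le t .
\ee
\end{Lemma}

\begin{proof}
By comparison with the Hopf-Lax solution,
$$
u(t,x)\ge\min_y\{u(t-\tau,y)+\tau L((x-y)/\tau)\}-k\tau .
$$
Iterating with $\tau=1/n$ gives polygonal curves for which \eqref{char} holds at the times $t-j/n$. They are bounded in $W^{1,q}_{loc}$ since $u$ is bounded, and any weak limit point satisfies \eqref{char}.
\end{proof}

We call $\gamma$ a \emph{characteristic} ending at $(t,x)$. By Jensen's inequality, the integral in \eqref{char} is at least $|x-\gamma(t')|^q/(q(t-t')^{q-1})$.

Both \eqref{path} and the supersolution property pass to infima. Thus \emph{a locally Lipschitz function which is the infimum of a family of continuous viscosity solutions of \eqref{sub}--\eqref{super} belongs to $\cS_\La(f,k)$.} Here are two consequences.

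\begin{Lemma}\label{lem:trunc}
Let $v\in\cS^c_\La(k,k)$, $N>0$ and $v_N(t,x):=\min_y\{v(t,x+y)+N|y|\}$. Then $v_N\in\cS^c_\La(k,k)$, $|Dv_N|\le N$, and the open set $E_N:=\{v_N<v\}$ is bounded. Moreover $|Dv_N|=N$ a.e. in $E_N$ and $\nabla v_N=\nabla v$ a.e. outside $E_N$.
\end{Lemma}

\begin{proof}
The function $v_N$ is an infimum of translates of $v$ plus constants, and it equals $v$ far from the origin because $v$ is bounded. At a point of $E_N$ a minimizer $y$ is nonzero, and $v_N$ decreases at rate $N$ in the direction of $y$. Finally, two Lipschitz functions have the same gradient a.e. where they agree.
\end{proof}

\begin{Lemma}\label{lem:cut}
Given $\La'>\La$, there are $\kappa\in(1,2]$ and $C$ with the following property. Let $0<R<R'$, $m\ge R'-R$, let $f\ge0$ be continuous on $\R^{1+d}$, and let $u\ge0$ belong to $\cS_\La(f,k)$ in a neighborhood of $\overline{Q_{R'}}$. Then there is
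$$
\tilde u\in\cS^c_{\La'}(2f+k',k'),\qquad k':=2k+C\big(m/(R'-R)\big)^p,
$$
such that $\tilde u=\min\{\kappa u,m\}$ in $Q_R$, $\tilde u=m$ outside $Q_{R'}$, and $|D\tilde u|\le\kappa|Du|+Cm/(R'-R)$ a.e. in $Q_{R'}$.
\end{Lemma}

\begin{proof}
Choose $\kappa\in(1,2]$ with $\kappa^{p-1}<\La'/\La$. Then, for all $\xi,\zeta$,
$$
\kappa H(\xi)-C|\zeta|^p\le H(\kappa\xi+\zeta)\le\kappa(\La'/\La)H(\xi)+C|\zeta|^p .
$$
Let $\phi\ge0$ be smooth, equal to $0$ in $Q_R$ and to $m$ outside a compact subset of $Q_{R'}$, with $|\nabla\phi|\le Cm/(R'-R)$. Then $\kappa u+\phi\in\cS_{\La'}(2f+k',k')$ in $Q_{R'}$. Take $\tilde u=\min\{\kappa u+\phi,m\}$, extended by $m$.
\end{proof}

We can now define the critical exponent. We say that $\sigma>1$ is \emph{$\La$-regular} if, for every $k\ge1$,
$$
\sup\Big\{\int_{Q_1}|Dv|^{p\sigma}\ :\ v\in\cS_\La(k,k)\text{ in }Q_2,\ |v|\le k\Big\}<\infty .
$$
By dilation and covering, the same bound then holds on the compact subsets of any open set. We let $s^*$ be the supremum of the $\La$-regular exponents. It is nonincreasing in $\La$ and in $d$. Proposition \ref{prop:large} below, whose proof does not use Sections \ref{sec:key} and \ref{sec:proof}, shows that regular exponents exist, so that $s^*>1$.

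\section{Key estimate}\label{sec:key}

In this section $f\ge0$ is continuous with compact support, and $r_0\ge1$ satisfies $r_0>d/p$. We introduce the maximal functions
\be\label{defF}
G(t,x)=\sup_{\rho>0}\Big(\fint_{B(x,\rho)}f(t,y)^{r_0}dy\Big)^{1/r_0},\qquad F(t,x)=\sup_{\tau>0}\fint_{t-\tau}^tG(t',x)\,dt' .
\ee
The Hardy-Littlewood theorem, applied in $x$ and then in $t$, gives $\|F\|_r\le C\|f\|_r$ for every $r>r_0$.

\begin{Proposition}\label{prop:key}
For any $K'>K$ there is $C=C(d,p,r_0,K,K')$ such that every $u\in\cS^c_\La(1+f,1)$ satisfies
\be\label{key}
u(t,x)\le u(t-\tau,y)+\tau\Big[K'L\Big(\frac{x-y}{\tau}\Big)+2+CF(t,x)\Big]
\ee
for all $t\in\R$, $x,y\in\R^d$ and $\tau>0$.
\end{Proposition}

The point is that $F$ is evaluated at $(t,x)$ only. Nothing is required of $f$ near $(t-\tau,y)$, which in our application is a minimum point over which we have no control. To achieve this, we replace that point by all the earlier points of its characteristic, where $u$ is essentially no larger.

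\begin{proof}
Fix $\omega\in(1/p,1)$ with $\omega d<r_0$, and let $\eta,\vartheta\in(0,1/4)$ be chosen below. Let $\gamma$ be a characteristic ending at $(t-\tau,y)$. For $\tau'\in[\tau,(1+\vartheta)\tau]$ set $y'=\gamma(t-\tau')$ and $R=|x-y'|+\tau'$. By \eqref{char},
\be\label{k1}
u(t-\tau',y')\le u(t-\tau,y)-\frac{|y-y'|^q}{q(\vartheta\tau)^{q-1}}+\frac\tau4 .
\ee
We join $(t-\tau',y')$ to $(t,x)$ by the paths
$$
\gamma_e\big(t-(1-h)\tau'\big)=x+(1-h)\big(y'-x+\eta Rh^\omega e\big),\qquad h\in[0,1],\ e\in B(0,1).
$$
Since $\omega>1/p$, the derivative of $(1-h)h^\omega$ is in $L^q(0,1)$. By Minkowski's inequality, and for $\eta$ small enough depending on $K$ and $K'$,
\be\label{k2}
\int_{t-\tau'}^tKL(\dot\gamma_e)\le K\frac{(|x-y'|+C\eta R)^q}{q\,\tau'^{\,q-1}}\le\tau K'L\Big(\frac{x-y}\tau\Big)+C\frac{|y-y'|^q}{\tau^{q-1}}+\frac\tau2 .
\ee
We now fix $\vartheta$ so small that the term in $|y-y'|$ of \eqref{k1} cancels that of \eqref{k2}.

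For fixed $h$, the points $\gamma_e(t-(1-h)\tau')$ fill a ball of radius $\eta R(1-h)h^\omega$ contained in $B(x,2R(1-h))$. By H\"older's inequality, the mean of $f$ over this ball is at most
$$
\big(2/(\eta h^\omega)\big)^{d/r_0}\,G(t-(1-h)\tau',x).
$$
Apply \eqref{path} to $\gamma_e$ and average in $e$. Using \eqref{k1}, \eqref{k2} and $\tau'\le5\tau/4$, we obtain
$$
u(t,x)\le u(t-\tau,y)+\tau K'L\Big(\frac{x-y}\tau\Big)+2\tau+C\tau\int_0^1h^{-\omega d/r_0}\,G(t-(1-h)\tau',x)\,dh .
$$
It remains to average in $\tau'$. For each $h<1$,
$$
\fint_\tau^{(1+\vartheta)\tau}G(t-(1-h)\tau',x)\,d\tau'\le\frac{1+\vartheta}{\vartheta}F(t,x),
$$
and $h^{-\omega d/r_0}$ is integrable on $(0,1)$. This proves \eqref{key}.
\end{proof}

It follows that $u$ coincides, off a small set, with a solution whose right-hand side is bounded.

\begin{Corollary}\label{cor:lusin}
Let $r_1>\max\{1,d/p\}$ and $\La'>\La$. For every $u\in\cS^c_\La(1+f,1)$ there is $v\in\cS^c_{\La'}(3,1)$ such that
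$$
|\{v\ne u\}|\le C\int f^{r_1},\qquad C=C(d,p,r_1,\La,\La').
$$
\end{Corollary}

\begin{proof}
Take $r_0\in(\max\{1,d/p\},r_1)$ and $K'=\La'^{\,q-1}$. Set $\Gamma(\tau,y)=\tau(K'L(y/\tau)+3)$ for $\tau>0$, $\Gamma(0,0)=0$, and $\Gamma=+\infty$ elsewhere. Define $v(z)=\inf_\zeta\{u(z-\zeta)+\Gamma(\zeta)\}$.

As an infimum of translates of $u$ plus constants, $v$ is Lipschitz and satisfies \eqref{super} with $k=1$. It equals $u$ far from the origin because $\Gamma(\zeta)\ge c|\zeta|$. The function $\Gamma$ is convex and $1$-homogeneous, hence subadditive, so $v(z+\zeta)\le v(z)+\Gamma(\zeta)$. By Lemma \ref{lem:path}, $v\in\cS^c_{\La'}(3,1)$. Finally, \eqref{key} shows that $v=u$ wherever $CF\le1$, and Chebyshev's inequality concludes.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout this section $\sigma>1$ is a $\La$-regular exponent. We first express regularity as an inequality on a level set.

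\begin{Lemma}\label{lem:level}
There is $C_0$ such that every $v\in\cS^c_\La(4,4)$ satisfies
$$
\int_{\{|Dv|>1\}}|Dv|^{p\sigma}\le C_0\int_{\{|Dv|>1\}}|Dv|^p .
$$
\end{Lemma}

\begin{proof}
Let $g=|Dv|^p\one_{\{|Dv|>1\}}$. For a.e. $z$ with $g(z)>1$ there is a largest $\rho$ such that $\fint_{Q_\rho(z)}g=1$. The mean of $g$ on larger concentric cubes is less than $1$, and the radii $\rho$ are bounded. Vitali's lemma provides disjoint cubes $Q_{\rho_i}(z_i)$ of this kind such that the $Q_{5\rho_i}(z_i)$ cover almost all of $\{|Dv|>1\}$.

Let $v_i(z)=(v(z_i+5\rho_iz)-c_i)/(5\rho_i)$, with $c_i$ such that $v_i$ has zero mean on $Q_4$. Then $\fint_{Q_4}|Dv_i|^p\le2$, so $\|v_i\|_{L^1(Q_4)}\le C$ by \eqref{dt} and Poincar\'e's inequality. Hence $|v_i|\le C$ at some point of $Q_4\cap\{t<-3\}$ and at some point of $Q_4\cap\{t>3\}$. Using \eqref{path} on the segments joining these points to those of $Q_2$, we get $|v_i|\le C$ in $Q_2$. Since $\sigma$ is regular,
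$$
\int_{Q_{5\rho_i}(z_i)}|Dv|^{p\sigma}\le C|Q_{\rho_i}(z_i)|=C\int_{Q_{\rho_i}(z_i)}g .
$$
We conclude by summing over $i$.
\end{proof}

Next we allow an unbounded right-hand side and a slightly larger ratio, without changing $C_0$.

\begin{Lemma}\label{lem:step}
For every large enough $N$ there is $\La'>\La$ with the following property. If $r_1>\max\{1,d/p\}$, $f\ge0$ is continuous with compact support and $u\in\cS^c_{\La'}(1+f,1)$, then
$$
\int_{\{1<|Du|\le N\}}|Du|^{p\sigma}\le C_0\int_{\{|Du|>1\}}|Du|^p+C_N\int f^{r_1},
$$
where $C_N$ does not depend on $u$ or $f$.
\end{Lemma}

\begin{proof}
Let $\Psi(y)=(y^{p\sigma}-C_0y^p)\one_{\{y>1\}}$. For large $N$ we have $\Psi(N)=\max_{[0,N]}\Psi$. Choose $\La<\La'<\La''$ with $(1/\La-1/\La'')N^p\le1$. Let $v\in\cS^c_{\La''}(3,1)$ be given by Corollary \ref{cor:lusin}, and let $v_N$ be its truncation from Lemma \ref{lem:trunc}. As $|Dv_N|\le N$, we have $v_N\in\cS^c_\La(4,4)$. Hence $\int\Psi(|Dv_N|)\le0$ by Lemma \ref{lem:level}.

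Almost everywhere in $\{v=u\}$, either $Dv_N=Du$ or $|Dv_N|=N$. In both cases $\Psi(\min\{|Du|,N\})\le\Psi(|Dv_N|)$. Therefore
$$
\int\Psi(\min\{|Du|,N\})\le2\max_{[0,N]}|\Psi|\;|\{v\ne u\}|\le C_N\int f^{r_1},
$$
which implies the claim.
\end{proof}

We now integrate over all levels. This gives the estimate for $f\in L^r$, with a small gain in the exponent.

\begin{Proposition}\label{prop:local}
There is $\delta=\delta(d,p,\La,\sigma)>0$ such that the following holds. Let $\max\{1,d/p\}<r<\infty$ and $\sigma\le s\le\min\{\sigma+\delta,r\}$. If $u\ge0$ belongs to $\cS_\La(f,k)$ in $Q_{7/4}$, then $\int_{Q_1}|Du|^{ps}\le C$, where $C$ depends only on $d,p,\La,\sigma,r,s$ and a bound for $k+\|f\|_{L^r(Q_{7/4})}+\|u\|_{L^1(Q_{7/4})}$.
\end{Proposition}

\begin{proof}
We multiply $f$ by a cut-off function equal to $1$ in $Q_{5/3}$ and supported in $Q_{7/4}$, and we work in $Q_{5/3}$. Fix $\max\{1,d/p\}<r_0<r_1<r$ and let $\alpha=d/(d+1)$.

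\emph{Step 1: integrability of $u$.} By \eqref{path} on vertical segments, the integral of $u(t,\cdot)$ over $(-5/3,5/3)^d$ is at most $C$ for $|t|\le8/5$. Let $(t,x)\in Q_{3/2}$ and $\rho,\tau\le1/10$. Averaging \eqref{path} over the segments from $(t-\tau,y)$ to $(t,x)$, for $y\in B(x,\rho)$, gives
$$
u(t,x)\le C\rho^{-d}+K\rho^q\tau^{1-q}+\tau F(t,x),
$$
with $F$ as in \eqref{defF}. Choose $\la=10^{d+1}+F(t,x)^{1/p}$, $\rho=\la^{\alpha-1}$ and $\tau=\rho\la^{1-p}$. Each term is then at most $C\la^\alpha$. Thus $u\le C(1+F)^{\alpha/p}$ in $Q_{3/2}$, and
\be\label{intu}
\int_{Q_{3/2}}u^{ps/\alpha}\le C .
\ee

\emph{Step 2: the inequality at level $\la$.} Let $C_1=2^{p(\sigma+1)}C_0/(p(\sigma-1))$. Fix $N\ge e$ as in Lemma \ref{lem:step}, so large that $e^{-p}\log N\ge2C_1$, and set $\delta=1/\log N$. Let $\La'$ be given by Lemma \ref{lem:step} and $\kappa$ by Lemma \ref{lem:cut}, and put $g=\kappa|Du|$.

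Let $1\le R<R'\le3/2$ and $\la\ge\la_0:=C_2(R'-R)^{-(d+1)}$. Apply Lemma \ref{lem:cut} with $m=\la^\alpha$. If $C_2\ge1$ is large enough, then $k'\le\la^p/2$ and $|D\tilde u|\le g+\la/2$ in $Q_{R'}$. In particular
$$
\tilde u\in\cS^c_{\La'}\big(\la^p+(2f-\la^p/2)_+,\ \la^p\big).
$$
Where $|D\tilde u|>\la$ we have $g>\la/2$ and $|D\tilde u|\le2g$. Moreover $|D\tilde u|=g$ a.e. in $Q_R\cap\{2u<\la^\alpha\}$. After the scaling \eqref{scale}, Lemma \ref{lem:step} yields
\begin{multline*}
\int_{Q_R\cap\{\la<g\le N\la\}}\Big(\frac g\la\Big)^{p\sigma}\le2^pC_0\int_{Q_{R'}\cap\{g>\la/2\}}\Big(\frac g\la\Big)^p\\
+C\int_{\{f>\la^p/4\}}\Big(\frac f{\la^p}\Big)^{r_1}+N^{p\sigma}\big|Q_{3/2}\cap\{2u\ge\la^\alpha\}\big| .
\end{multline*}

\emph{Step 3: integration.} Multiply by $\la^{ps-1}$ and integrate over $(\la_0,\infty)$. The left-hand side gives at least
$$
\int_1^Ny^{p(\sigma-s)-1}dy\int_{Q_R\cap\{g>N\la_0\}}g^{ps}\ \ge\ 2C_1\int_{Q_R\cap\{g>N\la_0\}}g^{ps}.
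$$
The first term on the right gives at most $C_1\int_{Q_{R'}}g^{ps}$. The second gives at most $C\int f^r$, because $\la^{ps}\le\la^{pr}$ and $r_1<r$. The third is bounded by \eqref{intu}. Hence
$$
\int_{Q_R}g^{ps}\le\frac12\int_{Q_{R'}}g^{ps}+C(R'-R)^{-(d+1)ps}.
$$
These integrals are finite since $u$ is locally Lipschitz. The standard iteration lemma \cite[Lemma 6.1]{Gi} removes the first term on the right and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:local}, with $f$ constant and $r$ large, shows that $\sigma+\delta$ is regular whenever $\sigma$ is. So the regular exponents form the open interval $(1,s^*)$.

Assume that $r>d/p$, $s\le r$ and $s<s^*$. We may suppose $r<\infty$. Given $u$ as in the theorem, normalized as in \eqref{sub}--\eqref{super}, let
$$
u_n(z)=\min\{u(z')+n|z-z'|\ :\ z'\in\overline{Q_{15/8}}\}.
$$
For $z\in Q_{7/4}$ the minimizers are uniformly close to $z$ when $n$ is large. So $u_n$ is there an infimum of small translates of $u$ plus constants. By uniform continuity of $f$, we get $u_n\in\cS_\La(f+1,k)$ in $Q_{7/4}$ for large $n$. Moreover $0\le u_n\le u$ and $u_n\to u$ uniformly. Proposition \ref{prop:local} with $\sigma=s$, together with \eqref{dt}, gives \eqref{estimate} for $u_n$. As $s>1$, it passes to the limit.

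Conversely, if $s\ge s^*$, then $s$ is not regular and \eqref{estimate} fails even for bounded $f$. If $s>r$, it fails for $u(t,x)=\int_{-2}^tf$ with $f$ depending only on time. The remaining case $s\le r\le d/p$ is excluded by Proposition \ref{prop:wells}.
\end{proof}

\section{Lower bounds for the critical exponent}\label{sec:lower}

The three lower bounds rest on the same criterion.

\begin{Lemma}\label{lem:crit}
Let $\La'>\La$, $k_0>0$ and $s>1$. Let $\Phi:[0,\infty)\to\R$ be a locally bounded Borel function with $\Phi(0)=0$, such that $\int\Phi(|Dv|)\le0$ for all $v\in\cS^c_{\La'}(k_0,k_0)$. If $\int_0^\infty\Phi(y)y^{-ps-1}dy$ converges absolutely and is positive, then $s$ is $\La$-regular.
\end{Lemma}

\begin{proof}
Let $v\in\cS_\La(k,k)$ in $Q_2$, with $|v|\le k$. Lemma \ref{lem:cut}, applied to $v+k$ with $R=1$, $R'=3/2$ and $m=4k$, gives $\tilde u\in\cS^c_{\La'}(k'',k'')$ with $D\tilde u=\kappa Dv$ in $Q_1$ and $D\tilde u=0$ outside $Q_2$. Here $k''$ does not depend on $v$. By \eqref{scale}, $\int\Phi(|D\tilde u|/\la)\le0$ for $\la\ge\la_0:=(k''/k_0)^{1/p}$. Integrating against $\la^{ps-1}d\la$ we find
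$$
\int|D\tilde u|^{ps}J(|D\tilde u|/\la_0)\le0,\qquad J(Y):=\int_0^Y\Phi(y)y^{-ps-1}dy .
$$
As $J$ is bounded and has a positive limit at infinity, $\int|D\tilde u|^{ps}\le C\la_0^{ps}$.
\end{proof}

We begin with dimension one. The map $\beta\mapsto\beta^p/(1+p(\beta-1))$ decreases from $\infty$ to $1$ on $(1/q,1)$. So, for $\La>1$, there is a unique $\beta=\beta(\La)\in(1/q,1)$ such that
\be\label{beta}
\beta^p=\La\big(1+p(\beta-1)\big),
\ee
and the root of \eqref{root} is $s_1(\La)=1/(p(1-\beta))$.

\begin{Proposition}\label{prop:1d}
If $d=1$ and $\La>1$, then $s^*\ge s_1(\La)$.
\end{Proposition}

\begin{proof}
Let $\La<\La'<\La_1$ and define $k_0$ by $\La'(1+2pk_0)=\La_1$. Take $v\in\cS^c_{\La'}(k_0,k_0)$, and let $v_1$ and $E=E_1$ be as in Lemma \ref{lem:trunc} with $N=1$. Since $v-v_1$ has compact support, $\int_E\partial_tv=\int_E\partial_tv_1$. Using \eqref{sub} for $v$ and \eqref{super} for $v_1$, we get
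\be\label{1da}
\int_E|Dv|^p\le p\La'\int_E(k_0-\partial_tv_1)\le\La_1|E| .
\ee
Fix $t$ and a connected component $(x_1,x_2)$ of the section of $E$ at time $t$. The minimum defining $v_1(t,x)$ is attained at a point where $v=v_1$, hence outside $(x_1,x_2)$. It follows that
$$
v_1(t,x)=\min\{v(t,x_1)+x-x_1,\ v(t,x_2)+x_2-x\}\qquad\text{on }[x_1,x_2].
$$
The function $v(t,\cdot)$ lies above this tent and has the same end values, so its total variation on $(x_1,x_2)$ is at least $x_2-x_1$. Thus
\be\label{1db}
\int_E|Dv|\ge|E| .
\ee
Let $P(y)=y^p-\La_1(1+p(y-1))$ and $\beta=\beta(\La_1)$. By \eqref{1da} and \eqref{1db}, $\int_EP(|Dv|)\le0$. By convexity, $P\ge0$ on $[0,\beta]$ and $P\le0$ on $[\beta,1]$. As $|Dv|\le1$ a.e. outside $E$, the function $\Phi=P\one_{(\beta,\infty)}$ satisfies $\int\Phi(|Dv|)\le0$. A direct computation using \eqref{beta} gives
$$
\int_\beta^\infty P(y)y^{-ps-1}dy=\frac{(p-1)\La_1\beta^{-ps}}{ps(s-1)(ps-1)}\,\big(1-ps(1-\beta)\big),
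$$
which is positive for $1<s<s_1(\La_1)$. Apply Lemma \ref{lem:crit} and let $\La_1\downarrow\La$.
\end{proof}

We return to any dimension. When $\La$ is close to $1$, solutions are almost affine in thin tubes around the characteristics.

\begin{Proposition}\label{prop:near}
There are $c,\vep_0>0$, depending only on $d$ and $p$, such that $s^*\ge c/\vep$ whenever $0<\vep\le\vep_0$ and $\La<1+\vep^2$.
\end{Proposition}

\begin{proof}
Let $\La'=1+\vep^2$ and $v\in\cS^c_{\La'}(\vep^2,\vep^2)$. We claim that, for some $A$ and $C_3$ depending only on $d$ and $p$,
\be\label{hole}
\big|\{|Dv|>1+A\vep\}\big|\le C_3\,\big|\{1-A\vep\le|Dv|\le1+A\vep\}\big| .
\ee
Granting this, Lemma \ref{lem:crit} applies to $\Phi=\one_{(1+A\vep,\infty)}-C_3\one_{[1-A\vep,1+A\vep]}$ as soon as
$$
\Big(\frac{1+A\vep}{1-A\vep}\Big)^{ps}<1+\frac1{C_3},
$$
which holds for $s\le c/\vep$.

We shall choose $A$ large and then $\vep_0$ small. In the rest of the proof $c$ and $C$ do not depend on $A$ or $\vep$. The convex function $W(y)=y^p/(p\La')-y+1/q-2\vep^2$ satisfies $W(1)<0$ and
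\be\label{W}
W\ge-C\vep^2\ \text{ on }[0,\infty),\qquad W(y)\ge cA^2\vep^2\ \text{ if }|y-1|\ge A\vep .
\ee

\emph{Step 1: a stopping time.} Let $z=(t_0,x_0)$ be a point of differentiability at which $\xi=Dv(z)$ satisfies $|\xi|>1+A\vep$. Let $\gamma$ be a characteristic ending at $z$, and let $\nu(\tau)=(x_0-\gamma(t_0-\tau))/\tau$. Then
\be\label{nu}
v(z)-v(t_0-\tau,x_0-\tau\nu(\tau))\ge\tau\big(L(\nu(\tau))-\vep^2\big).
\ee
As $v$ is bounded, $|\nu(\tau)|<1$ for $\tau$ larger than some $\tau_0$ independent of $z$. On the other hand $|\nu(\tau)|>1$ for small $\tau$. Otherwise $\nu(\tau)$ would have a limit point $\nu$ as $\tau\to0$ with $|\nu|\le1$. Then \eqref{sub} and \eqref{nu} would give
$$
H(\xi)/\La'-2\vep^2\le\xi\cdot\nu-L(\nu)\le|\xi|-1/q,
$$
that is $W(|\xi|)\le0$, contradicting \eqref{W}. So we can fix $\tau\le\tau_0$ such that $e:=\nu(\tau)$ is a unit vector.

\emph{Step 2: flatness.} Write $(t,x)=(t_0-\vartheta\tau,\ x_0-\vartheta\tau e+y)$ and set
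$$
\ell(t,x)=v(z)+e\cdot(x-x_0)-(t-t_0)/p=v(z)-\vartheta\tau/q+e\cdot y .
$$
Let $1/4\le\vartheta\le3/4$ and $|y|\le3\vep\tau$. Apply \eqref{path} to the segment from $(t_0-\tau,x_0-\tau e)$ to $(t,x)$, and to the segment from $(t,x)$ to $z$. We have $\La'^{\,q-1}\le1+C\vep^2$, and $L(e+\zeta)\le1/q+e\cdot\zeta+C|\zeta|^2$ for small $\zeta$. Together with \eqref{nu}, this gives
\be\label{flat}
|v-\ell|\le C\vep^2\tau\qquad\text{for }1/4\le\vartheta\le3/4,\ |y|\le3\vep\tau .
\ee
Let $T_z$ be the tube $\{1/4\le\vartheta\le3/4,\ |y|\le\vep\tau\}$. By \eqref{sub}, $(\partial_t+e\cdot D)(v-\ell)\le-W(|Dv|)$ a.e. Integrating over $T_z$ and using \eqref{flat}, we get $\fint_{T_z}W(|Dv|)\le C\vep^2$. By \eqref{W}, if $A$ is large enough, then $1-A\vep\le|Dv|\le1+A\vep$ on at least half of $T_z$.

\emph{Step 3: covering.} Suppose that another tube $T_{z'}$, with data $\tau'\le2\tau$, $e'$ and $\ell'$, meets $T_z$ at $(\bar t,\bar x)$. By \eqref{flat} for both tubes, $|\ell-\ell'|\le C\vep^2\tau$ on $\{\bar t\}\times B(\bar x,\vep\tau')$. Hence $\tau'|e-e'|\le C\vep\tau$. It follows that $z'$ lies in the set $T_z^*=\{|\vartheta|\le3,\ |y|\le C\vep\tau\}$, whose measure is at most $C|T_z|$.

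The greedy selection of Vitali's lemma gives disjoint tubes $T_{z_i}$ such that every tube $T_{z'}$ meets some $T_{z_i}$ with $\tau'\le2\tau_i$. The sets $T^*_{z_i}$ cover almost all of $\{|Dv|>1+A\vep\}$, and \eqref{hole} follows from Step 2.
\end{proof}

The last bound is valid for every ratio.

\begin{Proposition}\label{prop:large}
Let $\theta'=\theta$ if $p\ne d-1$, and let $\theta'>1$ be arbitrary if $p=d-1$. Then $s^*-1\ge c\La^{-\theta'}$ for all $\La\ge1$, with $c=c(d,p,\theta')>0$.
\end{Proposition}

The exponent $(d-1)/p$ has a simple origin. A moving characteristic leaves behind it a tube of radius $\varrho:=\La^{-1/p}$ in which $v$ is low, and the relevant quantity is the $p$-capacity of that tube. Note that $K\varrho^q=1$. Fix $1\le p_0<p<p_1$, both different from $d-1$, and set
$$
A_i=\max\{1,\varrho^{1-(d-1)/p_i}\},\qquad\Phi_0(y)=\min\{(A_0y)^{p_0},(A_1y)^{p_1}\}.
$$
Until the end of this section, all constants except $k_0$ and $T$ are independent of $\La$.

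\begin{Lemma}\label{lem:thin}
For $\delta\in(0,1)$ there are $\eta>0$ and $k_0>0$ with the following property. If $v\in\cS^c_\La(k_0,k_0)$, $t+1\le t'\le t+2$ and $\int_{B(x,3)}\Phi_0(|Dv(t',\cdot)|)\le\eta$, then
$$
\fint_{B(x,1)}v(t',\cdot)\le v(t,x)+\delta .
$$
\end{Lemma}

\begin{proof}
Choose $T$ with $K2^qT^{1-q}\le\delta/4$, then $k_0$ with $k_0(T+2)\le\delta/8$. Let $\gamma$ be a characteristic ending at $(t,x)$. By \eqref{path} and \eqref{char},
\be\label{trail}
v(t',y)\le v(t,x)+\frac\delta4+K\frac{|y-\gamma(t'')|^q}{(t'-t'')^{q-1}}\qquad\forall\,t''\in[t-T,t],\ y\in\R^d .
\ee
If $\gamma(t-T)\in B(x,1)$, the result follows by taking $t''=t-T$.

Otherwise, for $l\in(0,1)$, let $y_l$ be the first point at distance $l$ from $x$ when $\gamma$ is run backward. By \eqref{trail}, the function $\psi=(v(t',\cdot)-v(t,x)-\delta/2)_+$ vanishes on $B(y_l,\varrho')$, where $\varrho'=(\delta/4)^{1/q}\varrho$. Poincar\'e's inequality on the balls $B(y_l,\rho_j)$, with $\rho_j=2^{1-j}$ and $j\ge0$, gives
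$$
\fint_{B(x,1)}\psi\le C\fint_{B(y_l,2)}\psi\le C\sum_{\rho_j>\varrho'}\rho_j\fint_{B(y_l,\rho_j)}|Dv(t',\cdot)| .
$$
Write $|Dv(t',\cdot)|=g_0+g_1$, splitting according to which term realizes the minimum in $\Phi_0$. Then $A_i\|g_i\|_{L^{p_i}(B(x,3))}\le\eta^{1/p_i}$. A given point lies in $B(y_l,\rho_j)$ only for a set of $l$ of measure at most $2\rho_j$. So, by H\"older's inequality,
$$
\int_0^1\fint_{B(y_l,\rho_j)}g_i\ dl\le C\rho_j^{-(d-1)/p_i}\|g_i\|_{L^{p_i}(B(x,3))}.
$$
Since $\sum_{\rho_j>\varrho'}\rho_j^{1-(d-1)/p_i}\le C_\delta A_i$, we obtain $\fint_{B(x,1)}\psi\le C_\delta(\eta^{1/p_0}+\eta^{1/p_1})$. This is at most $\delta/2$ for small $\eta$.
\end{proof}

\begin{Lemma}\label{lem:drop}
There are $R>4$, $\eta>0$ and $k_0\in(0,1/8)$ with the following property. Let $v\in\cS^c_\La(k_0,k_0)$ and $w=k_0-\partial_tv$. If $\fint_{Q_1}w=1$ and $\fint_{Q_R}w\le1$, then $\int_{Q_R}\Phi_0(|Dv|)>\eta$.
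\end{Lemma}

\begin{proof}
Fix $R>4$ such that $(R-4)^q/(q4^{q-1})>2R+1$, and write $P_\rho=(-\rho,\rho)^d$. If the conclusion fails, there are $t_1\in(-2,-1)$ and $t_2\in(2,3)$ with $\int_{P_R}\Phi_0(|Dv(t_i,\cdot)|)\le\eta$. Let $m_i=\fint_{P_R}v(t_i,\cdot)$.

As $A_0,A_1\ge1$, the norm of $Dv(t_i,\cdot)$ in $L^1(P_R)$ is small with $\eta$. So, for small $\eta$, the means of $v(t_i,\cdot)$ on $P_1$ and on the unit balls of $P_R$ are within $1/8$ of $m_i$. Lemma \ref{lem:thin} with $\delta=1/8$ then gives, for small $\eta$ and $k_0$,
\be\label{floor}
v\ge m_i-1/4\qquad\text{in }[t_i-2,t_i-1]\times\overline{P_{R-3}},\quad i=1,2 .
\ee
Since $w\ge0$, the two assumptions on $w$ imply
$$
\fint_{P_1}v(1,\cdot)\le m_1+\tfrac18+3k_0-2\le m_1-1\qquad\text{and}\qquad m_2\ge m_1-2R .
$$
Pick $x\in P_1$ with $v(1,x)\le m_1-1$, and a characteristic $\gamma$ ending at $(1,x)$. By \eqref{char}, $v(t_1-1,\gamma(t_1-1))\le m_1-1/2$. So $\gamma(t_1-1)\notin P_{R-3}$ by \eqref{floor}, and there is $t\in[t_1-1,1)$ with $y:=\gamma(t)\in\partial P_{R-3}$. As $1-t\le4$ and $|y-x|\ge R-4$, \eqref{path} and \eqref{char} give
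$$
v(1,y)\le v(t,y)+4k_0\le m_1-1+8k_0-\frac{(R-4)^q}{q4^{q-1}}<m_2-1 .
$$
This contradicts \eqref{floor} for $i=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $v\in\cS^c_\La(k_0,k_0)$ and $w=k_0-\partial_tv$, so that $w=k_0<1$ outside a compact set. For a.e. $z$ with $w(z)>1$, take the largest $\rho$ with $\fint_{Q_\rho(z)}w=1$. These radii are bounded. After a dilation, Lemma \ref{lem:drop} gives $\int_{Q_{R\rho}(z)}\Phi_0(|Dv|)\ge\eta\rho^{1+d}$, while $\int_{Q_{5R\rho}(z)}w\le C\rho^{1+d}$. Vitali's lemma, applied to the cubes $Q_{R\rho}(z)$, yields
$$
\int_{\{w>1\}}w\le C_4\int\Phi_0(|Dv|).
$$
As $w\ge H(Dv)/\La$, we have $\int\Phi(|Dv|)\le0$ for $\Phi(y)=\frac{y^p}{p\La}\one_{\{y^p>p\La\}}-C_4\Phi_0(y)$. For $p<ps\le(p+p_1)/2$,
$$
\int_0^\infty\Phi(y)y^{-ps-1}dy=\frac{(p\La)^{-s}}{p(s-1)}-C_4I,\qquad I:=\int_0^\infty\Phi_0(y)y^{-ps-1}dy .
$$
We now choose $p_0$ and $p_1$ so that $I\le C\La^{\theta'-1}$.
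\begin{itemize}
\item If $p>d-1$, take $p_0>d-1$. Then $A_0=A_1=1$ and $I\le C$.
\item If $p<d-1$, take $p_1<d-1$. Then $\Phi_0(y)=\varrho^{1-d}\min\{(\varrho y)^{p_0},(\varrho y)^{p_1}\}$ and $I\le C\varrho^{p+1-d}=C\La^{\theta-1}$.
\item If $p=d-1$, then $\Phi_0(y)\le\varrho^{p_0-p}\min\{y^{p_0},y^{p_1}\}$ and $I\le C\La^{1-p_0/p}$. Take $p_0$ close to $p$.
\end{itemize}
For $s=1+c\La^{-\theta'}$ with $c$ small, we have $(p\La)^{1-s}\ge1/2$ and the integral of $\Phi(y)y^{-ps-1}$ is positive. By Lemma \ref{lem:crit}, $s$ is regular for every ratio smaller than $\La$. Replacing $\La$ by $2\La$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We present three constructions. The first shows that the condition $r>d/p$ is necessary, even for the model equation.

\begin{Proposition}\label{prop:wells}
Let $d\ge2$. There are $u_n\in\cS_1(f_n,0)$ in $Q_2$ such that $0\le u_n\le1$, $\int_{Q_2}f_n^{d/p}\to0$ and $u_n\to\one_{\{t<0\}}$ in $L^1(Q_2)$. In particular $(u_n)$ is unbounded in $W^{1,s}(Q_1)$ for every $s>1$.
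\end{Proposition}

\begin{proof}
Points have zero $d$-capacity. So there are smooth $n^{-1}\Z^d$-periodic functions $\phi_n:\R^d\to[0,1]$ which vanish on $n^{-1}\Z^d$ and satisfy $\|1-\phi_n\|_{W^{1,d}((-2,2)^d)}\to0$. Let $f_n=H(D\phi_n)$, and set
$$
u_n(t,x)=\phi_n(x)\ \text{ for }t\le0,\qquad u_n(t,x)=\min_y\{\phi_n(y)+tL((x-y)/t)\}\ \text{ for }t>0 .
$$
Then $u_n$ is Lipschitz, satisfies \eqref{sub} a.e., and is a supersolution for $t\ne0$. At $t=0$ any subgradient has a nonnegative time component, because $u_n$ is stationary for $t\le0$. Hence $u_n\in\cS_1(f_n,0)$. Finally $u_n\le Cn^{-q}t^{1-q}$ for $t>0$.
\end{proof}

The second construction is a laminate whose layers follow the characteristics.

\begin{Proposition}\label{prop:lam}
If $\La>1$, then $s^*\le s_1(\La)$.
\end{Proposition}

\begin{proof}
We may assume $d=1$. Fix $1<\La_1<\La$, $\mu\in(\La_1/\La,1)$, $\beta=\beta(\La_1)$ and $s>s_1(\La_1)$. It suffices to show that $s$ is not $\La$-regular, and then to let $\La_1\uparrow\La$.

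For $h>0$, let $l(\xi)=\mu/p+c_h(\xi-1)$ be the affine function equal to $\mu H$ at $1$ and at $1+h$. As $h\to0$, it tends to $\mu(1+p(\xi-1))/p$. On $[\beta,1]$ this limit lies between $\mu H/\La_1$ and $\mu H$, by \eqref{beta} and convexity. Hence, for small $h$,
\be\label{chord}
H/\La\le l\le H\qquad\text{on }[\beta,1+h].
\ee
Let $\vartheta_h=(1-\beta)/(1+h-\beta)$. Since $ps>1/(1-\beta)$, we have $\vartheta_h(1+h)^{ps}>1$ for small $h$. Fix such an $h$, and $\vartheta<\vartheta_h$ with $\vartheta(1+h)^{ps}>1$. There is a smooth $1$-periodic function $\varphi\ge0$ such that $\beta-1\le\varphi'\le h$, and $\varphi'=h$ on an interval of length greater than $\vartheta$.

Let $\la_n=(1+h)^n$. We construct $u_n\in\cS_\La(1,1)$ in $Q_2$, with $|u_{n+1}-u_n|\le2^{-n}$, such that $\nabla u_n=(-\mu H(\la_n),\la_n)$ on an open set $G_n\subset Q_1$ of measure at least $\vartheta^n$. This will give $\int_{Q_1}|Du_n|^{ps}\to\infty$, as required.

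Start with $u_0=x-\mu t/p$ and $G_0=Q_1$. Given $u_n$, choose $\chi\in C_c^\infty(G_n)$ with $0\le\chi\le1$, equal to $1$ on an open set which fills almost all of $G_n$ in measure. For $\rho>0$ let
$$
\varphi_\rho(t,x)=\la_n\rho\,\varphi\big((x-c_h\la_n^{p-1}t)/\rho\big).
$$
In $G_n$ we have $\nabla(u_n+\varphi_\rho)=(-\la_n^p\,l(1+\varphi'),\ \la_n(1+\varphi'))$. By \eqref{chord}, $u_n+\varphi_\rho\in\cS_\La(0,0)$ there, and its gradient is bounded independently of $\rho$. So we can fix $\delta\le2^{-n}$ such that $u_n+\varphi_\rho-\delta\chi\in\cS_\La(1,1)$ in $G_n$ for all $\rho$. Set
$$
u_{n+1}=u_n+\min\{0,\varphi_\rho-\delta\chi\}.
$$
This function belongs to $\cS_\La(1,1)$, since it is a minimum of two elements of that class in $G_n$ and equals $u_n$ outside the support of $\chi$. For small $\rho$ it equals $u_n+\varphi_\rho-\delta$ where $\chi=1$. We take for $G_{n+1}$ the interior of the set where $\chi=1$ and $\varphi'=h$. Then $|G_{n+1}|\ge\vartheta|G_n|$ for suitable $\chi$ and small $\rho$.
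\end{proof}

The third construction is specific to $d\ge2$. We first build a one-dimensional solution whose boundary trace is a singular function of time. We then compose it with a distance-like function which is small on a large set.

\begin{Proposition}\label{prop:tree}
Statement {\rm(iv)} of Theorem \ref{th:exp} holds.
\end{Proposition}

\begin{proof}
\emph{Step 1: the profile.} Let $\mu$ be the $1$-periodic measure on $\R$ with $\mu([0,1])=1$ for which each triadic interval splits its mass among its three thirds in the proportions $\frac14,\frac12,\frac14$ (see \cite{Ka}). By induction, adjacent triadic intervals of the same length have masses within a factor $2$. So $\mu$ is doubling: adjacent intervals of equal length have comparable masses. Also $\mu(I)\le C|I|^{1/2}$ for $|I|\le1$. Let $P$ be a function with $P'=-\mu$, and define for $y>0$
$$
U(t,y)=\max_{t'>t}\Big\{P(t')-\frac{y^q}{q(t'-t)^{q-1}}\Big\}.
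$$
Taking $t'=t+y$, we see that
\be\label{trace}
0\le P(t)-U(t,y)\le\mu([t,t+y])+y .
\ee
Let $t'=t+\tau$ be a maximizer. Comparing it with $t+\tau/2$ and $t+2\tau$, and using the doubling property, we find $\tau^{q-1}\mu([t,t+\tau])\asymp y^q$. Here and in Step 2 the constants depend only on $p$. Hence all the optimal $\tau$ at a given point are comparable. By compactness, so are those at nearby points.

The function $U$ is locally Lipschitz. Where it is differentiable, $\partial_yU=-(y/\tau)^{q-1}$ and $\partial_tU=-(y/\tau)^q/p$. Thus each point has a neighborhood in which, for some constant $\zeta>0$,
\be\label{comp}
-\partial_yU\asymp\zeta\qquad\text{and}\qquad-\partial_tU\asymp\zeta^p\qquad\text{a.e.}
\ee

\emph{Step 2: the tree.} Let $M=2^m$, with $m$ a large integer. For a dyadic cube $I\subset\R^d$ of generation $k\ge0$, that is of side $2^{-k}$, let $x_I$ be its center and $h_k=\sqrt d\,2^{-k-1}$ half its diameter. Let $\cT_k\subset\R^d\times\R$ be the union of the segments joining $(x_I,h_k)$ to $(x_{I'},h_{k+1})$, where $I$ has generation $k$ and $I'$ is a child of $I$. They have slope $1$, because $|x_I-x_{I'}|=h_k-h_{k+1}$. For $n\ge1$ define
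$$
Y_n(x)=h_n+\max\Big\{\max_{k<n,\ (x',h)\in\cT_k}\big(h-M|x-x'|\big),\ \max_{I\text{ of generation }n}\big(h_n-|x-x_I|\big)\Big\}.
$$
Then $Y_n$ is $M$-Lipschitz and $h_n\le Y_n\le\sqrt d$. Let $Z$ be the set of centers of the cubes of generation $0$. From any $x\notin Z$, the function $Y_n$ increases at rate at least $1$ along some segment. Indeed, if the maximum is attained at a point other than $x$, we move toward that point. If it is attained at $x$ itself, we move up the tree.

Set $u_n(t,x)=U(t,Y_n(x))$ in $\R\times(\R^d\setminus Z)$. By \eqref{comp}, near a given point we have $-\partial_tu_n\asymp\zeta^p$ and $|Du_n|\le CM\zeta$ a.e. By the property just noted, any subgradient $(\alpha,\xi)$ at that point satisfies $|\xi|\ge\zeta/C$, while $|\alpha|\le C\zeta^p$. Therefore a constant multiple of $u_n$ belongs to $\cS_\La(0,0)$ as soon as $\La\ge CM^p$. By \eqref{trace}, the $u_n$ are locally bounded, uniformly in $n$.

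\emph{Step 3: the set where $Y_n$ is small.} Let $N_k$ be the union of the dyadic cubes of side $2^{-k}/M$ which meet a ball $B(x',h/M)$ with $(x',h)\in\cT_k$. Let $G_n=[0,1)^d\setminus\bigcup_{k<n}N_k$. Then $Y_n\le2h_n$ on $G_n$, and the $G_n$ lie in a fixed compact subset of $\R^d\setminus Z$.

The set $N_0$ is $\Z^d$-periodic and $N_k=2^{-k}N_0$. Each period of $\cT_0$ consists of $2^d$ segments, and the contribution of each to $N_0$ is covered by $M$ balls of radius $2\sqrt d/M$. Since $|B(0,\sqrt d)|\le C^d$ and $d\ge2$, there is an absolute constant $C_5$ such that
$$
|N_k\cap[0,1)^d|\le\eta:=(C_5/M)^{d-1}.
$$
For $m$ larger than an absolute constant we have $8m\eta\le1$.

Whether $x\in N_k$ depends only on the binary digits of rank $k+1,\dots,k+m$ of the coordinates of $x$. So, for the uniform measure on $[0,1)^d$, the event $N_k$ is independent of the family $(N_j)_{|j-k|\ge m}$. We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}: if each of $n$ events is independent of the family of all but at most $D$ of the others, and has probability at most $\epsilon(1-\epsilon)^D$, then none of them occurs with probability at least $(1-\epsilon)^n$. With $D=2m$ and $\epsilon=2\eta$, it gives
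$$
|G_n|\ge(1-2\eta)^n .
$$

\emph{Step 4: conclusion.} Take $n=5j$ and $x\in G_n$. By \eqref{trace}, $|P(t)-u_n(t,x)|\le C_d2^{-5j/2}$ for all $t$. A triadic interval $I\subset[0,1]$ of length $3^{-j}$ has $\mu(I)\ge4^{-j}$. So $\int_I|\partial_tu_n(t,x)|\,dt\ge\mu(I)/2$ when $j$ is large. By Jensen's inequality,
\begin{align*}
\int_0^1|\partial_tu_n(t,x)|^sdt&\ge2^{-s}\sum_I\mu(I)^s|I|^{1-s}\\
&=2^{-s}\Big(\tfrac12\big(\tfrac34\big)^{s-1}+\tfrac12\big(\tfrac32\big)^{s-1}\Big)^j\ \ge\ 2^{-s}\big(\tfrac98\big)^{j(s-1)/2}.
\end{align*}
If $s$ is $\La$-regular, the integral of the left-hand side over $G_n$ is bounded in $n$, by \eqref{dt}. This forces $(1-2\eta)^5(9/8)^{(s-1)/2}\le1$, hence $s-1\le C\eta$ with $C$ absolute. Choosing for $M$ the largest power of $2$ allowed in Step 2, we obtain (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Statement (i) follows from Proposition \ref{prop:near}, (ii) from Propositions \ref{prop:1d} and \ref{prop:lam}, and (iv) is Proposition \ref{prop:tree}. The lower bounds in (iii) are Propositions \ref{prop:near} and \ref{prop:large}. The upper bounds follow from (ii) and (iv), because \eqref{root} gives $s_1(\La)\sim(2q(\La-1))^{-1/2}$ as $\La\to1$ and $s_1(\La)-1\sim q^{-p}\La^{-1}$ as $\La\to\infty$.
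\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
By Proposition \ref{prop:near}, there is $\La>1$ with $s^*(d,p,\La)>r$. The limit of $|\xi|^{-p}\cH$ is continuous. So, on all sufficiently small cubes, \eqref{growth} holds with $b/a\le\La$ and some $\bar C$. Apply Theorem \ref{th:main} on these cubes, after a dilation, and cover $Q_1$.
\end{proof}

\section{Application to mean field games}\label{sec:MFG}

Weak solutions of the first order mean field game system
\be\label{MFG}
-\partial_tu+\cH(x,Du)=g(x,m),\qquad\partial_tm-\operatorname{div}\big(mD_\xi\cH(x,Du)\big)=0
\ee
in $(0,T)\times\T^d$ are constructed in \cite{CG} by optimal control of the Hamilton-Jacobi equation. This leads to sequences of solutions of
\be\label{approx}
-\partial_tu_n+\cH(x,Du_n)=\alpha_n,\qquad u_n(T,\cdot)=u_T,
\ee
whose right-hand sides are bounded only in $L^r$. Our results apply directly to such sequences.

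\begin{Corollary}\label{cor:MFG}
Assume that $\cH$ and $u_T$ are continuous, that \eqref{growth} holds and that $\max\{1,d/p\}<r<\infty$. Let $u_n\in C([0,T]\times\T^d)$ be viscosity solutions of \eqref{approx}, where the $\alpha_n$ are continuous, nonnegative and bounded in $L^r$. Then $\partial_tu_n$ and $|Du_n|^p$ are bounded in $L^s_{loc}((0,T)\times\T^d)$ for all $1<s\le r$ with $s<s^*$. If $|\xi|^{-p}\cH(x,\xi)$ converges uniformly as $|\xi|\to\infty$, one can take $s=r$.
\end{Corollary}

\begin{proof}
By comparison, $u_n\ge\min u_T-\bar CT$. After reversing time, \eqref{path} on vertical segments gives $u_n(t,x)\le u_T(x)+\int_t^T(\alpha_n(t',x)+\bar C)\,dt'$, so $(u_n)$ is bounded in $L^1$. Now apply Theorem \ref{th:main} and Corollary \ref{cor:max} locally.
\end{proof}

Consider the setting of \cite[Section 7]{CPT}, where $g$ grows like $m^{1/(r-1)}$ and $r>1+d/p$. The value function $u$ of \eqref{MFG} studied there is the uniform limit of a sequence as in Corollary \ref{cor:MFG}; this is recalled in the proof of \cite[Corollary 7.2]{CPT}. Hence $\partial_tu$ and $|Du|^p$ belong to $L^s_{loc}$ for all $s\le r$ with $s<s^*$. For Hamiltonians such as $\cH(x,\xi)=c(x)|\xi|^p+V(x)$, with $c>0$ and $V$ continuous, they belong to $L^r_{loc}$, like the coupling term $g(x,m)$ itself.

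\end{document}
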